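\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Basin of Attraction and Exact Rates of Convergence\\ to Barenblatt Profiles\\
for the Critical Fast Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the extinction behaviour for the fast diffusion equation with $m=(n-4)/(n-2)$,
for bounded data $v_0$ below the singular Barenblatt profile. The rescaled solution converges
to the Barenblatt profile $V_D$ if and only if the mass of $v_0-V_D$ in the ball of radius $R$
is $o(\ln R)$. For $0<\gamma\le3$, it converges at the rate $O(t^{-\gamma/2})$ if and only if an
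explicit Gaussian average of $v_0-V_D$ decays at this rate. This average also gives the leading
term. The criterion fails for every $\gamma>3$, although all algebraic and all exponential rates
are attained. No sign, symmetry or pointwise tail condition is imposed on $v_0-V_D$.
\end{abstract}

\section{Introduction}

Let $n\ge3$. This paper is concerned with the problem
\begin{equation}\label{fde}
u_\tau=\nabla\cdot(u^{m-1}\nabla u),\qquad u(\cdot,0)=u_0\ge0\quad\mbox{in }\R^n,
\qquad m=m_*:=\frac{n-4}{n-2}.
\end{equation}
Put $\mu:=n-2=2/(1-m)$. The Barenblatt solutions, normalized to vanish at $\tau=1/4$, are
\[
U_D(y,\tau)=(1-4\tau)^{\frac{n\mu}4}V_D\big((1-4\tau)^{\frac\mu4}y\big),\qquad
V_D(x):=(D+|x|^2)^{-\frac\mu2},\qquad D\ge0.
\]
In the variables $t=-\frac14\ln(1-4\tau)$, $x=e^{-\mu t}y$ and $v(x,t)=e^{n\mu t}u(y,\tau)$,
problem (\ref{fde}) reads
\begin{equation}\label{fp}
v_t=\nabla\cdot(v^{m-1}\nabla v)+\mu\nabla\cdot(xv),\qquad v(\cdot,0)=v_0,
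\end{equation}
and the profiles $V_D$ are steady states. Once $D$ is fixed, we define $\psi$ and
$\psi_0=\psi(\cdot,0)$ by
\[
v=(|x|^2+D+\psi)^{-\frac\mu2}.
\]

For $m\ne m_*$, convergence to Barenblatt profiles is exponential under suitable assumptions
\cite{BBDGV,FVWY}. For $m=m_*$, convergence to $V_D$ was obtained in \cite{DS,BBDGV} for
integrable perturbations of $V_D$ that lie between two profiles. If $|v_0-V_D|$ has a radial
integrable majorant, Bonforte, Grillo and V\'azquez \cite{BGV} showed that
$\|v(\cdot,t)-V_D\|_\infty=O(t^{-1/4})$ for such data. They asked about the optimal rate and
about more general data. Fila, King and Winkler \cite{FKW} proved that the rate is of order
$t^{-\gamma/2}$ if $\psi_0\ge0$ is comparable to $\ln^{-\gamma}|x|$ at infinity and
$0<\gamma<1$. They also showed that convergence from below is never faster than $t^{-1/2}$.
The subject was continued in \cite{FW}. To our knowledge the order $t^{-1/2}$ for perturbations
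with smaller tails is due to that paper, and we claim no novelty for this order as such.

Our purpose is to replace these sufficient conditions by necessary and sufficient ones, and to
find the leading term. We assume only that
\begin{equation}\label{H}
v_0\in L^\infty(\R^n),\qquad 0\le v_0(x)\le V_0(x)=|x|^{2-n}.
\end{equation}
We call $v_0$ \emph{regular} if in addition $v_0\ge V_k$ for some $k>0$. Regular data have
exactly one solution that is comparable to $V_1$ on bounded time intervals. For general data,
$v$ is the decreasing limit as $k\to\infty$ of the solutions with data $\max\{v_0,V_k\}$.

With $\kappa:=\frac\mu2|S^{n-1}|$ and $\ln_+:=\max\{\ln,0\}$, we introduce
\[
G_D(t):=\frac1{\kappa\sqrt{\pi t}}\int_{\R^n}e^{-\frac{(\ln_+|x|)^2}{4t}}
\big(V_D(x)-v_0(x)\big)\,dx,\qquad t>0,\quad D\ge0 .
\]

\begin{theo}\label{thm1}
Assume {\rm(\ref{H})}.

{\rm(i)} If there are $c,C>0$ such that
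\begin{equation}\label{two}
c\ln R\le\int_{|x|<R}(V_0-v_0)\,dx\le C\ln R\qquad\mbox{for all large }R,
\end{equation}
then $\|v(\cdot,t)/V_{G_0(t)}-1\|_\infty=O(t^{-1/2})$ as $t\to\infty$.

{\rm(ii)} For $D>0$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $v(\cdot,t)\to V_D$ in $L^1_{loc}(\R^n)$ as $t\to\infty$;
\item[\rm(b)] $v(\cdot,t)/V_D\to1$ uniformly in $\R^n$ as $t\to\infty$;
\item[\rm(c)] $\int_{|x|<R}(v_0-V_D)\,dx=o(\ln R)$ as $R\to\infty$;
\item[\rm(d)] $G_D(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{theo}

For instance, $v_0=(|x|^2+2+\sin\ln\ln(e+|x|))^{-\mu/2}$ lies between $V_3$ and $V_1$ but
violates (c) for every $D$. Its solution drifts along the Barenblatt family without converging.

The next result characterizes the rates. In it we use the function
\[
g(\xi,t):=\frac1{\kappa\sqrt{4\pi t}}\int_{\R^n}\Big(e^{-\frac{(\xi-\ln_+|x|)^2}{4t}}
+e^{-\frac{(\xi+\ln_+|x|)^2}{4t}}\Big)(V_D-v_0)\,dx ,
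\]
which solves $g_t=g_{\xi\xi}$ and satisfies $g(0,t)=G_D(t)$.

\begin{theo}\label{thm2}
Assume {\rm(\ref{H})}, and let $D>0$ and $0<\gamma\le3$.

{\rm(i)} The following are equivalent as $t\to\infty$:
\begin{itemize}
\item[\rm(a)] $\|v(\cdot,t)-V_D\|_\infty=O(t^{-\gamma/2})$;
\item[\rm(b)] $\|v(\cdot,t)/V_D-1\|_\infty=O(t^{-\gamma/2})$;
\item[\rm(c)] $G_D(t)=O(t^{-\gamma/2})$.
\end{itemize}
If they hold, then for all $x\in\R^n$ and all large $t$,
\begin{equation}\label{exp}
|\psi(x,t)-G_D(t)|\le C\ln^6(e+|x|)\,\big(t^{-\frac\gamma2-\frac18}+t^{-\frac32}\big).
\end{equation}

{\rm(ii)} If moreover $\gamma<2$ and $v_0$ is regular, then
\[
\sup_{x\in\R^n}|\psi(x,t)-g(\ln_+|x|,t)|=o(t^{-\gamma/2}).
\]
\end{theo}

If $|\psi_0|\le B\ln^{-\gamma}|x|$ for $|x|>2$ with $\gamma<1$, then
$\|g(\cdot,t)\|_\infty=O(t^{-\gamma/2})$. So (ii) contains the uniform bound of
\cite[Theorem 1.1\,(i)]{FKW}. The lower bounds on the rate in \cite{FKW} follow by comparison
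from the next theorem.

\begin{theo}\label{thm3}
Assume {\rm(\ref{H})} and let $D>0$. If $v_0-V_D\in L^1(\R^n)$, put
$M_*:=\kappa^{-1}\int(V_D-v_0)\,dx$. Then
\begin{equation}\label{lead}
\frac{V_D(x)-v(x,t)}{G_D(t)}\to\frac\mu2\,(D+|x|^2)^{-\frac n2}
\qquad\mbox{uniformly in $\R^n$ as }t\to\infty
\end{equation}
in each of the following cases.

{\rm(i)} $v_0-V_D\not\equiv0$ has one sign and satisfies condition {\rm(c)} of
Theorem~\ref{thm1}.

{\rm(ii)} $v_0-V_D\in L^1(\R^n)$ and $M_*\neq0$. Here $G_D(t)\sim M_*(\pi t)^{-1/2}$.

{\rm(iii)} $\psi_0(x)\ln^\gamma|x|\to B\ne0$ as $|x|\to\infty$, where $0<\gamma\le3$, and
$M_*=0$ if $\gamma>1$. Here
\[
G_D(t)\sim\frac B{\sqrt\pi}\times
\begin{cases}
2^{-\gamma}\,\Gamma\big(\frac{1-\gamma}2\big)\,t^{-\gamma/2},&\gamma\in(0,1)\cup(1,3),\\
\frac12\,t^{-1/2}\ln t,&\gamma=1,\\
-\frac18\,t^{-3/2}\ln t,&\gamma=3.
\end{cases}
\]
\end{theo}

Our last result shows that $\gamma\le3$ is the full range of Theorem~\ref{thm2}\,(i), and that
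faster convergence nevertheless occurs.

\begin{theo}\label{thm4}
Let $D>0$.

{\rm(i)} Let $v_0\not\equiv V_D$ be regular, and let $v_0-V_D$ have mean zero on every sphere
$|x|=r$. Then $G_D\equiv0$, but there are $c,C>0$ such that for large $t$,
\[
c\,t^{-3/2}\le\|v(\cdot,t)-V_D\|_\infty\le C\,t^{-3/2}.
\]

{\rm(ii)} There is $\eps_0>0$ with the following property. If
$f(t)=\int_{(0,\infty)}e^{-\ell t}\,d\nu(\ell)$ for a measure $\nu\ge0$ of mass at most
$\eps_0$, then there is a regular radial $v_0$ for which
\[
\psi(0,t)=f(t+2)\quad\mbox{and}\quad|\psi(x,t)|\le2f(t+1),\qquad x\in\R^n,\ t\ge0.
\]
In particular, each of the rates $t^{-\gamma/2}$ and $e^{-\gamma t}$ with $\gamma>0$ is
attained exactly.
\end{theo}

We do not characterize the data that give a rate with $\gamma>3$. By (i), this cannot be done
in terms of spherical means. Some upper restriction like the one in (\ref{H}) is also to be
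expected: for $m>0$, \cite{DS} contains solutions that have a Barenblatt tail and outlive the
corresponding Barenblatt solution.

The link between (\ref{fp}) and the heat equation in the variable $\ln|x|$ comes from
\cite{BGV,FKW}. Condition (c) of Theorem~\ref{thm1} is an analogue of the stabilization
criterion of Repnikov and Eidelman \cite{RE} for the heat equation. We apply comparison
arguments to the Newtonian potential of the perturbation, as Kim and McCann \cite{KM} did in
the mass-conserving range. Potentials are also used in \cite{HP,DS}.

Section~\ref{S2} provides comparison functions and Section~\ref{S3} a priori bounds. The main
estimate, Lemma~\ref{main}, and Theorem~\ref{thm1} are proved in Section~\ref{S4}.
Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{S5}, and Theorem~\ref{thm4} in
Section~\ref{S6}.

\section{Comparison functions}\label{S2}

We write $r=|x|$, $\xi=\ln r$, $\jx=(1+r^2)^{1/2}$ and $\lambda=1+\ln\jx$. A bar denotes the
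mean over the sphere $|x|=r$, and $\Delta_\theta$ is the Laplacian on $S^{n-1}$. The symbol
$\asymp$ means that the quotient lies between two positive constants. Let $\Phi(s)=s^m/m$, or
$\Phi(s)=\ln s$ if $n=4$. Then $\Phi$ is concave and $\Phi'(V_E)=E+r^2$. We put
$w:=v^{-2/\mu}-r^2$, so that $w\ge0$ and
\begin{equation}\label{weq}
w_t=(r^2+w)\Delta w-\mu x\cdot\nabla w-\tfrac\mu2|\nabla w|^2 .
\end{equation}

Two standard facts will be used throughout. First, for regular data the solution is the limit
of solutions in balls with boundary values $V_k$. It is smooth for $t>0$, continuous in
$L^1_{loc}$ at $t=0$, and satisfies
$V_k\le v\le\min\{V_0,e^{n\mu t}\|v_0\|_\infty\}$. Solutions comparable to $V_1$ on bounded
time intervals obey the comparison principle, because Kato's inequality gives
\[
\frac d{dt}\int(v^1-v^2)_+\jx^{-3}\,dx\le C\int(v^1-v^2)_+\jx^{-3}\,dx .
\]
Ordering of solutions passes to general data in the limit.

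Second, (\ref{fp}) is invariant under $v\mapsto R^\mu v(Rx,t)$. Where $v\asymp\jx^{-\mu}$, it
is therefore uniformly parabolic in the unit ball and in each annulus $R<r<4R$, $R\ge\frac12$,
rescaled to unit size. By the H\"older and Schauder estimates \cite{LSU}, all derivatives of
the rescaled solution are bounded in smaller cylinders. The linear equations below, whose
coefficients are formed from $v$, then satisfy local maximum and Schauder estimates with
constants independent of $R$. We refer to these as \emph{interior estimates}.

For $E\ge0$ let
\[
Q_E:=(-\Delta)^{-1}(V_E-v)=\frac1{2\kappa}|x|^{-\mu}*(V_E-v).
\]
Suppose that $V_E-v=O(r^{-n}\lambda)$ as $r\to\infty$, locally uniformly in time. This is the
case for regular data. Then
\begin{equation}\label{Qeq}
\partial_tQ_E=\Phi(v)-\Phi(V_E)+\mu(x\cdot\nabla Q_E+\mu Q_E).
\end{equation}
Indeed, after integration in time the two sides have the same distributional Laplacian and
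vanish at infinity. (Note that $V_0$ is a steady state in the sense of distributions.) With
\[
\cL_aZ:=Z_t-a\Delta Z-\mu(x\cdot\nabla Z+\mu Z),
\]
equation (\ref{Qeq}) becomes
\begin{equation}\label{Qlin}
\cL_aQ_E=0,\qquad a=\int_0^1\Phi'\big(v+s(V_E-v)\big)\,ds .
\end{equation}
We also note that for $H=H(\xi,\theta,t)$,
\begin{equation}\label{cyl}
\cL_{r^2}(r^{-\mu}H)=r^{-\mu}(H_t-H_{\xi\xi}-\Delta_\theta H).
\end{equation}

A continuous coefficient $a(x,t)$ is called \emph{admissible} if $a\ge c_0\jx^2$ and
$|a-r^2|\le C_0\jx$ for some $c_0,C_0>0$. The maximum principle then holds for bounded sub- and
supersolutions in $\R^n$, since $e^{Ct}\jx^2$ is a supersolution. In the rest of this section,
all constants and comparison functions depend only on $n$, $c_0$ and $C_0$.

\begin{lem}\label{dip}
There are $b>0$ and smooth radial functions $S_\pm\asymp\jx^{-\mu}\lambda$ such that
$\eta_\pm:=r^\mu S_\pm=\ln r+O(1)$ as $r\to\infty$ and the following holds. If
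\[
\Psi_\pm(x,s):=e^{\mp b/s}\,S_\pm(x)\,s^{-\frac32}e^{-\eta_\pm^2/(4s)},
\]
then for every admissible $a$ and every $\sigma\in\R$,
\[
\pm\cL_aS_\pm\ge0,\qquad\mbox{and}\qquad
\pm\cL_a[\Psi_\pm(x,t+\sigma)]\ge0\quad\mbox{for }t+\sigma\ge1 .
\]
\end{lem}

\begin{proof}
We drop the subscript $\pm$ and set
\[
J:=\jx^{-\mu}\exp\big(\pm\Lambda\jx^{-1/2}\big),\qquad
\eta:=\int_0^rJ(\rho)\rho^{\mu-1}d\rho,\qquad S:=r^{-\mu}\eta .
\]
Then $S$ is smooth and has the stated size. Moreover $rS_r+\mu S=J$ and $\Delta S=J_r/r$, so
\[
\cL_aS=J\Big\{\mu\big(a\jx^{-2}-1\big)\pm\frac\Lambda2\,a\jx^{-5/2}\Big\}.
\]
The first term in braces is $O(\jx^{-1})$. We can thus fix $\Lambda$ so large that
$\pm\cL_aS\asymp\jx^{-\mu-1/2}$.

Let $d(\eta,s):=\eta s^{-3/2}e^{-\eta^2/(4s)}$, which solves $d_s=d_{\eta\eta}$, and let
$Z:=r^{-\mu}d(\eta,s)$ with $s=t+\sigma\ge1$. Then $rZ_r+\mu Z=Jd_\eta$ and
$\Delta Z=(Jd_\eta)_r/r$, whence
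\[
\frac{\cL_aZ}Z=\Big(1-\frac{\eta^2}{2s}\Big)\frac{\cL_aS}S
+\big(1-aJ^2r^{2\mu-2}\big)\Big(\frac{\eta^2}{4s^2}-\frac3{2s}\Big).
\]
Here $\eta\le C\lambda$ and $|1-aJ^2r^{2\mu-2}|\le C\jx^{-1/2}$. By Young's inequality,
\[
\pm\frac{\cL_aZ}Z\ge\jx^{-\frac12}\Big(\frac c\lambda-\frac{C\lambda^2}s\Big)
\ge-C\jx^{-\frac12}\frac{\lambda^5}{s^2}\ge-\frac b{s^2}
\]
for a suitable $b$. The factor $e^{\mp b/s}$ compensates for this error.
\end{proof}

For continuous $\beta\ge0$ and $t\ge1$ we define
\[
\cB[\beta](t):=t^{-\frac32}+\int_1^t(1+t-s)^{-\frac32}\beta(s)\,ds .
\]
The convolution square of $(1+t)^{-3/2}$ on $(0,\infty)$ is $O((1+t)^{-3/2})$. Hence
\begin{equation}\label{BB}
\cB[\cB[\beta]]\le C\,\cB[\beta],\qquad\mbox{and clearly}\qquad
\cB[\beta](t')\le C\,\cB[\beta](t)\quad\mbox{for }t-1\le t'\le t .
\end{equation}

\begin{lem}\label{lin}
Let $a$ be admissible. Let $Z$ be smooth in $\R^n\times[1,\infty)$ and bounded on bounded time
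intervals, and suppose that
\[
|Z(x,1)|\le\jx^{-\mu}\lambda^{-4},\qquad|\cL_aZ|\le\beta(t)\jx^{-\mu}\lambda^{-4}.
\]
Then $|Z(x,t)|\le C\jx^{-\mu}\lambda\,\cB[\beta](t)$ for $x\in\R^n$ and $t\ge1$.
\end{lem}

\begin{proof}
Let $W(x,t):=\int_1^\infty\Psi_+(x,t+\sigma)\sigma^{-2}d\sigma$ for $t\ge0$. By
Lemma~\ref{dip}, every time translate of $W$ is a supersolution, and
\[
W(x,t)\le C\jx^{-\mu}\lambda\,(1+t)^{-\frac32},\qquad
W(x,0)\ge cS_+\int_{\lambda^2}^\infty\sigma^{-\frac72}d\sigma\ge c\jx^{-\mu}\lambda^{-4}.
\]
The function $\widehat Z:=W(x,t-1)+\int_1^t\beta(s)W(x,t-s)\,ds$ satisfies
$\cL_a\widehat Z\ge\beta(t)W(x,0)$. Hence $|Z|\le C\widehat Z$ by the maximum principle.
\end{proof}

\section{A priori estimates}\label{S3}

Let
\[
M(\xi,t):=\frac1\kappa\int_{|x|<e^\xi}(V_0-v(x,t))\,dx,\qquad
\cA f(\xi):=\mu\int_0^\infty e^{-\mu s}f(\xi+s)\,ds .
\]
The function $M$ is nondecreasing in $\xi$. The spherical mean of $|x-x'|^{-\mu}$ is
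$\max\{r,|x'|\}^{-\mu}$, and therefore
\begin{equation}\label{q}
q(\xi,t):=2r^\mu\overline{Q_0}=\cA M(\xi,t)\ge M(\xi,t).
\end{equation}
In this section we assume (\ref{H}) and
\begin{equation}\label{K}
M(\xi,0)\le K(1+\xi),\qquad\xi\ge0 .
\end{equation}
In Lemmas~\ref{mass}--\ref{heat} the constants depend only on $n$ and $K$. The data
$\max\{v_0,V_k\}$ satisfy (\ref{K}) with the same $K$. By monotone convergence it is thus
enough to prove these three lemmas for regular data.

\begin{lem}\label{mass}
We have $M(\xi,t)\le q(\xi,t)\le C(1+\xi)$ for $\xi\ge0$ and $t\ge0$.
\end{lem}

\begin{proof}
By (\ref{Qeq}) and concavity,
\[
\cL_{1+r^2}Q_1=\Phi(v)-\Phi(V_1)-\Phi'(V_1)(v-V_1)\le0,
\]
and the same holds for $\overline{Q_1}$. At $t=0$ we have
$\overline{Q_1}\le\overline{Q_0}\le Cr^{-\mu}\lambda$ for $r\ge1$. For $r\le1$,
\[
\overline{Q_1}\le\frac1{2\kappa}\int_{|x|<1}|x|^{-\mu}V_1\,dx+\frac12q(0,0)\le C .
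\]
Lemma~\ref{dip} and the maximum principle give $\overline{Q_1}\le CS_+$ for all $t\ge0$.
Finally, $Q_0-Q_1=(-\Delta)^{-1}(V_0-V_1)\le Cr^{-\mu}\lambda$ for $r\ge1$.
\end{proof}

Next we estimate $w$ and the nonlinear remainder
\[
N:=\Phi(V_0)-\Phi(v)-r^2(V_0-v).
\]
Since $\Phi(V_0)-\Phi(v)\le\Phi'(v)(V_0-v)$, and $1-s^{2/\mu}\le2(1-s)$ on $[0,1]$, we have
\begin{equation}\label{N}
0\le N\le2\,\frac{V_0-v}{V_0}\,\big(\Phi(V_0)-\Phi(v)\big).
\end{equation}
From now on, $\delta:=1/(2n)$.

\begin{lem}\label{reg}
We have $0\le w\le C\lambda$ for $t\ge\frac14$. For regular data, moreover,
\begin{equation}\label{Nint}
\int_0^1\!\!\int_{|x|>1}N\,|x|^{\delta-2}\,dx\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
We return to the variables $(y,\tau)$ and let $\tau_*<\frac14$ correspond to $t=1$. Here $U_0$
is the singular Barenblatt solution. Put
\[
z:=U_0-u,\qquad Y:=\Phi(U_0)-\Phi(u),\qquad P:=(-\Delta)^{-1}z .
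\]
These functions are nonnegative, and $P_\tau=-Y$ as in (\ref{Qeq}). So
\begin{equation}\label{Y}
\int_0^\tau Y(y,\tau')\,d\tau'\le P(y,0),\qquad\tau<\tfrac14 .
\end{equation}
Let $R\ge1$ and $A_R:=\{R/2<|y|<4R\}$. We know that $z\le|y|^{-\mu}$, and by Lemma~\ref{mass}
that $\int_{|y|<R}z\,dy\le C\ln(eR)$. We split the integrals that represent $P$ and $\nabla P$
at $|y-y'|=\frac14R^{1-1/n}$. Using the first bound inside and the second outside, we get
\begin{equation}\label{P1}
P\le CR^{4-n-\frac2n},\qquad|\nabla P|\le CR^{3-n-\frac1n}\qquad\mbox{in }A_R .
\end{equation}
The second bound and Fubini's theorem also give
\begin{equation}\label{P2}
\int_{A_R}\big(P+R|\nabla P|\big)\,dy\le CR^2\ln(eR).
\end{equation}

To prove (\ref{Nint}), take a cut-off $\zeta\in C_0^\infty(A_R)$ with $\zeta=1$ for
$R\le|y|\le2R$ and $|\nabla\zeta|\le C/R$. As $zY=P_\tau\Delta P$,
\[
\int zY\zeta=-\frac12\frac d{d\tau}\int|\nabla P|^2\zeta+\int Y\,\nabla P\cdot\nabla\zeta .
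\]
By (\ref{Y})--(\ref{P2}) this yields
\[
\int_0^{\tau_*}\!\!\int_{R<|y|<2R}\frac{zY}{U_0}\,dy\,d\tau\le CR^{2-\frac1n}\ln(eR).
\]
Summing over dyadic $R$ and using (\ref{N}), we obtain (\ref{Nint}).

For the pointwise bound we use the homogeneity estimate of B\'enilan and Crandall \cite{BC}.
For $s>1$, the function $s^{-\mu/2}u(y,s\tau)$ is a solution with smaller data. Hence
$\tau^{-\mu/2}u(y,\tau)$ is nonincreasing in $\tau$. Let $\tau_1$ correspond to $t=1/16$, and
suppose that $u(y,\tau)\le\frac12U_0(y,\tau)$ for some $\tau\in[\tau_1,\tau_*]$ and $|y|\ge1$.
Then $u(y,\cdot)\le\frac34U_0(y,\cdot)$, and so $Y\ge c|y|^{4-n}$, on a subsequent time
interval whose length depends only on $n$. By (\ref{Y}) and (\ref{P1}) this is impossible if
$|y|\ge R_0=R_0(n,K)$. Thus $u\ge\frac12U_0$ for $|y|\ge R_0$ and $\tau\in[\tau_1,\tau_*]$.

The function $p:=u^{-2/\mu}$ solves $p_\tau=p\Delta p-\frac\mu2|\nabla p|^2$. In $|y|<R_0$ this
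equation has the supersolution
\[
C+\frac{R_0^2-|y|^2}{2n(\tau-\tau_1)},
\]
which dominates $p$ on the parabolic boundary if $C$ is large. It follows that
$v\ge c\jx^{-\mu}$ for $\frac18\le t\le1$. By Lemma~\ref{mass} we may restart the argument at
any time, so this bound holds for all $t\ge\frac18$.

Now $V_0-v\ge0$ solves the linear equation $Z_t=\Delta(aZ)+\mu\nabla\cdot(xZ)$ for $x\ne0$,
with $a$ as in (\ref{Qlin}). The interior $L^1$--$L^\infty$ estimate and Lemma~\ref{mass} give
$V_0-v\le Cr^{-n}\lambda$ for $r\ge1$ and $t\ge\frac14$. Together with $v\ge c\jx^{-\mu}$, this
means that $w\le C\lambda$.
\end{proof}

For $E\ge0$ let $h_E(\xi,t)$ be the solution of $h_t=h_{\xi\xi}$ on $\R$ that is odd in $\xi$
and has the initial values
\[
h_E(\xi,0)=\frac1\kappa\int_{|x|<e^\xi}(V_E-v_0)\,dx,\qquad\xi>0 .
\]
Then $\partial_\xi h_E(0,t)=G_E(t)$ and $\partial_\xi h_D=g$. Since
$|h_E(\xi,0)|\le C(1+|\xi|)$, the heat kernel gives
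\begin{equation}\label{hder}
|\partial_\xi^jh_E(\xi,t)|\le C_j\,t^{\frac{1-j}2}(1+|\xi|),\qquad
|G_E^{(j)}(t)|\le C_j\,t^{-j},\qquad t\ge1,
\end{equation}
uniformly for bounded $E$.

\begin{lem}\label{heat}
For $\xi\ge0$ and $t\ge1$,
\begin{align}
|q(\xi,1)-\cA h_0(\xi,1)|&\le Ce^{-\delta\xi},\label{layer}\\
|q(\xi,t)-\xi\,G_0(t)|&\le C\big(1+\xi^4/t\big).\label{rough}
\end{align}
\end{lem}

\begin{proof}
By (\ref{Qeq}), $\cL_{r^2}Q_0=-N$. By (\ref{cyl}), the function $\rho:=q-\cA h_0$ therefore
solves
\[
\rho_t-\rho_{\xi\xi}=-f,\qquad f:=2r^\mu\overline N,\qquad\xi>0,
\]
and $\rho(\cdot,0)=0$. Lemma~\ref{mass} and $0\le h_0\le K(1+\xi)$ give $|\rho|\le C(1+\xi)$.
By Lemma~\ref{reg} and (\ref{N}),
\[
\int_0^1\!\!\int_0^\infty e^{\delta\xi}f\,d\xi\,dt\le C,\qquad\mbox{and}\qquad
0\le f\le Ce^{-\xi}\quad\mbox{for }t\ge\tfrac14 .
\]
We represent $\rho(\xi,1)$ by the Dirichlet heat kernel of the half-line. The boundary values
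and the source for $\frac12\le t\le1$ contribute at most $Ce^{-\xi}$. For $t\le\frac12$ the
kernel is bounded by $Ce^{-\delta(\xi-\xi')}$, so this part of the source contributes at most
$Ce^{-\delta\xi}$. This proves (\ref{layer}).

For $t\ge1$, comparison with $C(2-e^{-\xi})$ shows that $|\rho|\le C$. As $h_0$ is odd,
(\ref{hder}) and Taylor's formula give $|h_0-\xi G_0|\le C(1+\xi^4)/t$. Applying $\cA$, we
obtain (\ref{rough}).
\end{proof}

\begin{lem}\label{bdd}
If {\rm(\ref{two})} holds, then $G_0(t)\asymp1$ for $t\ge1$, and $v\asymp\jx^{-\mu}$ in
$\R^n\times[\frac14,\infty)$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{hder}) and
\begin{equation}\label{Glow}
G_0(t)\ge\frac{e^{-1/4}}{\sqrt{\pi t}}\,M(\sqrt t,0)\ge\frac{M(\sqrt t,0)}{3\sqrt t}.
\end{equation}
For the second, by Lemma~\ref{reg} we only need to bound $v$ from above in the unit ball.

Suppose that $w(x_j,t_j)\to0$ with $|x_j|=1$ and $t_j\to\infty$. By interior estimates, a
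subsequence of $v(\cdot,t_j+\cdot)$ converges locally smoothly in
$(\R^n\setminus\{0\})\times\R$ to a solution $v_\infty\le V_0$, which touches $V_0$ at $t=0$.
The strong maximum principle gives $v_\infty(\cdot,0)=V_0$. By dominated convergence,
$q(\xi,t_j)\to0$ for each $\xi\ge0$. For large $\xi$ this contradicts (\ref{rough}).

Hence $w\ge c>0$ on the unit sphere for all $t\ge t_1-1$, with some $t_1\ge2$. The strong
maximum principle shows that $w(x,t_1)>0$ for $x\ne0$. Also $w(0,t_1)>0$, because
$v(\cdot,t_1)$ is bounded. So for some $E>0$ we have $v\le V_E$ on the parabolic boundary of
$\{|x|<1\}\times(t_1,\infty)$, and therefore in its interior. For $t\le t_1$ we use
$v\le e^{n\mu t}\|v_0\|_\infty$.
\end{proof}

\section{Basin of attraction. Proof of Theorem \ref{thm1}}\label{S4}

From here on, constants may depend on $v_0$. The following estimate holds for every $E$, and
we shall later choose $E$ depending on the time of observation.

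\begin{lem}\label{main}
Assume {\rm(\ref{H})} and {\rm(\ref{two})}, and let $I\subset(0,\infty)$ be compact. Then there
is $C>0$ such that for all $E\in I$, $x\in\R^n$ and $t\ge2$,
\[
|w-E|+\jx|\nabla w|+\jx^2|\nabla^2w|\le C\lambda^6\,\cB[|G_E|](t).
\]
\end{lem}

\begin{proof}
All bounds below are uniform in $E\in I$. Write $\beta:=\cB[|G_E|]$. By Lemmas~\ref{reg} and
\ref{bdd} and interior estimates,
\begin{equation}\label{apr}
\jx^j|\nabla^j(V_E-v)|\le C_j\jx^{-n}\lambda,\qquad
\jx^j|\nabla^jQ_E|\le C_j\jx^{-\mu}\lambda^2,\qquad t\ge\tfrac12 .
\end{equation}
The coefficient $a$ in (\ref{Qlin}) lies between $r^2+E$ and $r^2+w$. It is thus admissible,
and $|a-r^2|\le C\lambda$.

We construct an approximation of $Q_E$. Fix a smooth function $\chi(\xi)$ with $\chi=0$ for
$\xi\le0$ and $\chi=1$ for $\xi\ge1$. Let $H^\perp$ solve the heat equation on
$\R\times S^{n-1}$ for $t>1$, with
\[
H^\perp(\cdot,1)=\chi\,r^\mu\big(Q_E-\overline{Q_E}\big)(\cdot,1).
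\]
Put
\[
H:=\tfrac12\cA h_E+H^\perp,\qquad\widetilde Q:=\chi\,r^{-\mu}H,\qquad Z:=Q_E-\widetilde Q .
\]
We apply (\ref{layer}) to the solutions $v$ and $V_E$ and subtract. This gives
\begin{equation}\label{layerE}
\big|2r^\mu\overline{Q_E}(r,1)-\cA h_E(\xi,1)\big|\le Ce^{-\delta\xi},\qquad\xi\ge0,
\end{equation}
and hence $|Z(x,1)|\le C\jx^{-\mu-\delta}$.

Let $|H|_2$ be the sum of the absolute values of $H$ and its derivatives of order at most two
in $(\xi,\theta)$. We claim that
\begin{equation}\label{H2}
|H|_2\le C(1+\xi)^6\beta(t),\qquad\xi\ge0,\ t\ge1 .
\end{equation}
The initial values of $H^\perp$ have zero spherical means, and the first nonzero eigenvalue of
$-\Delta_\theta$ is $n-1\ge2$. So (\ref{apr}) gives
\[
|H^\perp|_2\le Ce^{-(n-1)t}(1+\xi+\sqrt t)^2\le Ce^{-t}(1+\xi)^2 .
\]
Next, $h_E-\xi G_E-\frac16\xi^3G_E'$ vanishes at $\xi=0$ together with its first four
derivatives. By (\ref{hder}) with $j=5$,
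\[
|\cA h_E|_2\le C(1+\xi)^6\big(|G_E(t)|+|G_E'(t)|+t^{-2}\big).
\]
For $t\ge2$, on $[t-1,t]$ the function $G_E$ differs from its tangent line at $t$ by
$O(t^{-2})$. As all norms on the space of affine functions are equivalent,
\[
|G_E(t)|+|G_E'(t)|\le C\int_{t-1}^t|G_E(s)|\,ds+Ct^{-2}\le C\beta(t).
\]
For $1\le t\le2$ the left side is bounded and $\beta\ge c$. This proves (\ref{H2}).

By (\ref{Qlin}) and (\ref{cyl}),
\[
\cL_aZ=r^{-\mu}(\chi''H+2\chi'H_\xi)+(a-r^2)\Delta\widetilde Q,
\]
so that $|\cL_aZ|\le C\jx^{-\mu-2}\lambda^7\beta(t)$. Lemma~\ref{lin} and (\ref{BB}) yield
$|Z|\le C\jx^{-\mu}\lambda\,\beta(t)$. Adding the bound (\ref{H2}) for $\widetilde Q$, we find
\[
|Q_E|\le C\jx^{-\mu}\lambda^6\beta(t),\qquad t\ge1 .
\]
Interior estimates for (\ref{Qlin}) on $[t-1,t]$ and (\ref{BB}) now show that
$V_E-v=-\Delta Q_E$ satisfies
\[
\jx^j|\nabla^j(V_E-v)|\le C\jx^{-n}\lambda^6\beta(t),\qquad j\le2,\ t\ge2 .
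\]
Finally, $w-E=(V_E-v)\int_0^1|\Phi''(v+s(V_E-v))|\,ds$, and the $j$-th derivatives of the last
factor are $O(\jx^{n-j})$.
\end{proof}

The functions $V_0-V_E-\frac\mu2Er^{-n}\mathbf 1_{\{r>1\}}$ and their derivatives with respect
to $E$ are bounded in $L^1(\R^n)$ for $E\in I$. Hence, uniformly for $D,E\in I$ and $s\ge1$,
\begin{equation}\label{shift}
G_0(s)-G_E(s)=E+O(s^{-\frac12}),\qquad G_D(s)-G_E(s)=(E-D)\big(1+O(s^{-\frac12})\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Fix $t\ge2$ and take $E=G_0(t)$, which by Lemma~\ref{bdd} lies in a fixed compact subset of
$(0,\infty)$. By (\ref{shift}) and (\ref{hder}),
\[
|G_E(s)|\le|G_0(s)-G_0(t)|+Cs^{-\frac12}\le C\,\frac{t-s}t+Cs^{-\frac12},\qquad1\le s\le t .
\]
Thus $\cB[|G_E|](t)\le Ct^{-1/2}$. Since $|v/V_E-1|\le C\jx^{-2}|w-E|$, Lemma~\ref{main} gives
the claim.

(ii) Condition (c) means that $M(\xi,0)\sim D\xi$, and (d) means that $G_0(t)\to D$.
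Karamata's theorem \cite[XIII.5]{Fe} states that for a measure on $[0,\infty)$ with distribution
function $F$ and finite Laplace transform, $F(\zeta)\sim D\zeta^{1/2}$ as $\zeta\to\infty$ if
and only if
\[
\int e^{-s\zeta}\,dF(\zeta)\sim D\,\Gamma(\tfrac32)\,s^{-1/2}\qquad\mbox{as }s\to0 .
\]
With $F(\zeta)=M(\sqrt\zeta,0)$ and $s=1/(4t)$, this shows that (c) and (d) are equivalent. By
(i) they imply (b), and (b) implies (a).

Now assume (a). Then for each $\xi\ge0$,
\begin{equation}\label{Mlim}
M(\xi,t)\to\frac1\kappa\int_{|x|<e^\xi}(V_0-V_D)\,dx=D\xi+O(1)\qquad\mbox{as }t\to\infty .
\end{equation}
We first show that (\ref{K}) holds for some $K$. If not, fix $L>3D$. For each $j\in\mathbb N$
there is a smallest $\xi_j>j$ with $M(\xi_j,0)-M(j,0)=L\xi_j$. Let $v_0^j$ equal $v_0$ where
$r<1$ or $j<\ln r<\xi_j$, and equal $V_0$ elsewhere. These data satisfy (\ref{H}), and they
satisfy (\ref{K}) with $K=L+M(0,0)$. We mark the associated quantities by a superscript $j$. By
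(\ref{Glow}), $G_0^j(\xi_j^2)\ge L/3$, so (\ref{rough}) gives
\[
\liminf_{j\to\infty}q^j(\xi,\xi_j^2)\ge\frac L3\,\xi-C,\qquad\xi\ge0 .
\]
On the other hand, $M^j\le M$ by comparison, and $M^j\le C(1+\xi)$ by Lemma~\ref{mass}. By
(\ref{q}), (\ref{Mlim}) and Fatou's lemma,
\[
\limsup_{j\to\infty}q^j(\xi,\xi_j^2)\le D\xi+C .
\]
This is a contradiction for large $\xi$.

So (\ref{K}) holds. Lemma~\ref{mass}, (\ref{Mlim}) and dominated convergence give
$\lim_{t\to\infty}q(\xi,t)=D\xi+O(1)$. By (\ref{rough}),
$\limsup_{t\to\infty}|G_0(t)-D|\le C/\xi$ for every $\xi>0$, which proves (d).
\end{proof}

\section{Rates of convergence. Proof of Theorems \ref{thm2} and \ref{thm3}}\label{S5}

In this section $D>0$ is fixed, $G:=G_D$, and
\[
\eps(t):=t^{-\frac32}\Big(1+\int_1^t|G(s)|\,ds\Big)+t^{-\frac18}\sup_{t/2\le s\le t}|G(s)| .
\]

\begin{lem}\label{freeze}
Assume {\rm(\ref{H})} and $G(t)\to0$. Then for all $x\in\R^n$ and all large $t$,
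\[
|\psi-G(t)|+\jx|\nabla\psi|+\jx^2|\nabla^2\psi|\le C\lambda^6\eps(t).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm1}, (\ref{two}) holds. We fix a large $t$ and apply Lemma~\ref{main} with
$E=D+G(t)$. By (\ref{shift}), $|G_E(s)|\le|G(s)-G(t)|+C|G(t)|s^{-1/2}$. Therefore
\[
\cB[|G_E|](t)\le C\eps(t)+\int_{t/2}^t(1+t-s)^{-\frac32}|G(s)-G(t)|\,ds .
\]
Let $\omega:=t^{-3/2}+\sup_{[t/2,t]}|G|$ and $l:=t\sqrt\omega$, so that $t^{1/4}\le l\le t/2$
for large $t$. We apply Taylor's formula on subintervals of $[t/2,t]$ of length $l$, using
$|G''|\le Ct^{-2}$. It gives
\[
|G'|\le\frac{2\omega}l+\frac{Cl}{t^2}\le\frac{C\omega}l\qquad\mbox{on }[t/2,t].
\]
So $|G(s)-G(t)|\le C\omega\min\{1,(t-s)/l\}$ there, and the last integral is at most
$C\omega\,l^{-1/2}\le C\omega\,t^{-1/8}\le C\eps(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) For any $\gamma'\ge0$, the definition of $\eps$ shows that
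\begin{equation}\label{gain}
G(t)=O(t^{-\gamma'/2})\quad\mbox{implies}\quad
\eps(t)=O\big(t^{-\frac{\gamma'}2-\frac18}+t^{-\frac32}\big).
\end{equation}
If (c) holds, then Lemma~\ref{freeze} gives (\ref{exp}). As $\gamma\le3$ and
$|v/V_D-1|\le C\jx^{-2}|\psi|$, (b) follows. Clearly (b) implies (a).

If (a) holds, then $G(t)\to0$ by Theorem~\ref{thm1}. Lemma~\ref{freeze} at $x=0$ gives
$|G(t)|\le Ct^{-\gamma/2}+C\eps(t)$. By (\ref{gain}), a bound $G=O(t^{-\gamma'/2})$ therefore
improves to the same bound with $\min\{\gamma,\gamma'+\frac14\}$ in place of $\gamma'$.
Starting from $\gamma'=0$, we reach (c) in finitely many steps.

(ii) Here $\psi$ is bounded, and so is $g$ for $t\ge1$. Choose $\gamma'\in(\gamma,2)$ with
$\gamma'\le\gamma+\frac14$, and let $\beta(t):=t^{-\gamma'/2}$. For $r\le1$ the claim follows
from (\ref{exp}). For $\xi>0$ and $t\ge1$, (\ref{weq}) shows that $\phi:=\psi-g$ solves
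\[
\phi_t-\phi_{\xi\xi}-\Delta_\theta\phi=F:=w\Delta w-\tfrac\mu2|\nabla w|^2 .
\]
We have $|F|\le C\beta(t)e^{-\xi}$, and $|\phi|\le C\beta(t)$ at $\xi=0$. This follows from
Lemma~\ref{freeze} and (\ref{gain}) for large $t$, and from (\ref{apr}) for bounded $t$.

We next estimate $\overline\phi(\cdot,1)$. Let $\rho(\xi)$ be the difference in (\ref{layerE})
for $E=D$. By (\ref{apr}) and (\ref{hder}) its first four derivatives are $O((1+\xi)^2)$.
Interpolation with (\ref{layerE}) gives $|\rho'|+|\rho''|\le Ce^{-\delta\xi/3}$. Since
$(1-\mu^{-1}\partial_\xi)\cA$ is the identity,
\[
\rho'-\mu^{-1}\rho''=\tfrac2\mu\,r^n\,\overline{(V_D-v)}-g=\overline\phi+O(e^{-2\xi})
\qquad\mbox{at }t=1 .
\]
Hence $|\overline\phi(\xi,1)|\le Ce^{-\delta\xi/3}$.

Let $\phi_1$ solve the heat equation on the half-cylinder $\xi>0$, with zero boundary values
and $\phi_1(\cdot,1)=\phi(\cdot,1)$. The initial values of $\overline{\phi_1}$ have a finite
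first moment, so $\overline{\phi_1}=O(t^{-1})$ uniformly. Also
$\phi_1-\overline{\phi_1}=O(e^{-t})$ uniformly. Likewise, the Dirichlet heat flow
$\Theta(\xi,t)$ of $e^{-\xi}$ is bounded by $C(1+t)^{-1}$. As $|\beta'|\le\beta$, the maximum
principle gives
\[
|\phi-\phi_1|\le C\Big(\beta(t)e^{-\xi}+3\int_1^t\beta(s)\,\Theta(\xi,t-s)\,ds\Big)
\le Ct^{-\frac{\gamma'}2}\ln(1+t).
\]
Thus $\phi=o(t^{-\gamma/2})$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
It suffices to show that $G(t)\to0$ and $\eps(t)=o(|G(t)|)$. Indeed, Lemma~\ref{freeze} and the
mean value theorem then give
\[
V_D-v=\tfrac\mu2(D+r^2)^{-\frac n2}\,G(t)\big(1+o(1)\lambda^6\big),
\]
with $o(1)$ uniform in $x$, and this implies (\ref{lead}).

In case (i), $G(t)\to0$ by Theorem~\ref{thm1}, and $\sqrt t\,|G(t)|$ is positive and
nondecreasing. So $|G(t)|\ge ct^{-1/2}$, and $|G(s)|\le\sqrt{t/s}\,|G(t)|$ for $s\le t$. Hence
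$\eps(t)\le Ct^{-1/8}|G(t)|$.

In case (ii), the asymptotics of $G$ follow by dominated convergence. In case (iii),
\[
\sqrt{\pi t}\,G(t)=\frac1\kappa\int_{|x|<1}(V_D-v_0)\,dx+\int_0^\infty e^{-\xi^2/(4t)}f(\xi)\,d\xi,
\]
where $f:=\frac2\mu r^n\overline{(V_D-v_0)}$ is bounded and $f(\xi)\sim B\xi^{-\gamma}$. If
$\gamma>1$, then $M_*=0$ allows us to drop the first term and to replace the exponential by
$e^{-\xi^2/(4t)}-1$. For $\gamma\ne1,3$ we substitute $\xi=2\sqrt{ts}$ and use
\[
\Gamma(\alpha)=\int_0^\infty e^{-s}s^{\alpha-1}ds\quad(\alpha>0),\qquad
\Gamma(\alpha)=\int_0^\infty(e^{-s}-1)s^{\alpha-1}ds\quad(-1<\alpha<0)
\]
with $\alpha=(1-\gamma)/2$. For $\gamma=1$ and $\gamma=3$ the leading terms are
$B\int_1^{\sqrt t}d\xi/\xi$ and $-\frac B{4t}\int_1^{\sqrt t}d\xi/\xi$, respectively. This
proves the stated formulas. Each of them gives $\eps(t)=o(|G(t)|)$ by the definition of $\eps$.
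\end{proof}

\section{Fast convergence. Proof of Theorem \ref{thm4}}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm4} {\rm(i)}]
Clearly $G_D\equiv0$. Theorem~\ref{thm2} with $\gamma=3$ gives
\begin{equation}\label{up3}
|v-V_D|\le C\jx^{-n}\lambda^6t^{-\frac32}\qquad\mbox{for large }t .
\end{equation}
The function $Z:=-\overline{Q_D}$ vanishes at $t=0$. By (\ref{Qeq}),
\[
\cL_{D+r^2}Z=\overline{\Phi(V_D)+\Phi'(V_D)(v-V_D)-\Phi(v)}\ge0 .
\]
As $\Phi$ is strictly concave and $v_0\not\equiv V_D$, the right side does not vanish
identically for small $t>0$. By the strong maximum principle, $Z>0$ for $t>0$.

Take $S_\pm$ and $\Psi_\pm$ from Lemma~\ref{dip} for $a=D+r^2$, and fix $\vartheta>0$ with
$\vartheta S_+(0)<S_-(0)$. Then
\[
\underline Z(x,t):=\Psi_-(x,t)-\vartheta\,\Psi_+(x,t+1)
\]
is a subsolution for $t\ge1$. Since $\eta_\pm=\ln r+O(1)$, it is negative outside a ball at
$t=1$. So for some $c>0$ we have $Z\ge c\underline Z$ at $t=1$, and hence for all $t\ge1$. In
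particular,
\[
\frac1{2\kappa}\int_{\R^n}|x|^{-\mu}(v-V_D)\,dx=Z(0,t)\ge c_1t^{-\frac32}
\qquad\mbox{for large }t,
\]
with $c_1>0$. By (\ref{up3}), the region outside a sufficiently large fixed ball contributes at
most $\frac12c_1t^{-3/2}$. Thus $\sup(v-V_D)\ge ct^{-3/2}$.
\end{proof}

For part (ii) we prescribe $\psi(0,t)$ and solve the equation in the radial direction. As in
proofs of the Cauchy--Kovalevskaya theorem, a moving exponential weight absorbs the loss of
derivatives.

\begin{proof}[Proof of Theorem \ref{thm4} {\rm(ii)}]
By scaling we may take $D=1$. Put $r=\sinh s$ and $a:=\cosh^2s$. For radial $\psi$ with
$|\psi|<1$, equation (\ref{weq}) is equivalent to
\begin{equation}\label{side}
\psi_{ss}+\frac{n-1}{\sinh s\cosh s}\,\psi_s-\psi_t
=\frac{-\psi\psi_t-\mu\tanh s\;\psi\psi_s+\frac\mu2\psi_s^2}{a+\psi}.
\end{equation}
We look for a solution of the form
\begin{equation}\label{series}
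\psi(s,t)=\sum_{j\ge1}\int_{(0,\infty)^j}e^{-|\ell|t}\phi_j(s,\ell)\,d\nu^{\otimes j}(\ell),
\qquad|\ell|:=\ell_1+\dots+\ell_j .
\end{equation}
Expand $(a+\psi)^{-1}$ in a geometric series and collect the terms of degree $j$ in $\nu$. The
right side of (\ref{side}) then takes the form (\ref{series}), with kernels $F_j$ in place of
$\phi_j$. Here $F_1=0$, and $F_j$ is a finite sum of products. In each product the variables
$\ell_1,\dots,\ell_j$ are split into at least two consecutive blocks $\ell'$, and each block
carries one factor $\phi_i$, $\phi_i'$ or $-|\ell'|\phi_i$ with $i<j$. We may therefore define
$\phi_j$ recursively by
\begin{equation}\label{ode}
\phi_j'(s)=\tanh^{1-n}s\int_0^s\tanh^{n-1}\sigma\;\big(F_j-|\ell|\phi_j\big)\,d\sigma,
\end{equation}
with $\phi_1(0)=1$ and $\phi_j(0)=0$ for $j\ge2$. This is the integrated form of
\[
\phi_j''+\frac{n-1}{\sinh s\cosh s}\,\phi_j'+|\ell|\phi_j=F_j,\qquad\phi_j'(0)=0 .
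\]

Let $A_j:=(\phi_j^2+\phi_j'^2/|\ell|)^{1/2}$. The coefficient of $\phi_j'$ is positive, so
$A_j'\le|F_j|\,|\ell|^{-1/2}$ for almost every $s$. We have $|\phi_i|\le A_i$,
$|\phi_i'|\le|\ell'|^{1/2}A_i$ and $|\ell'|\le|\ell|$. Hence each term of
$|F_j|\,|\ell|^{-1/2}$ is bounded by $C/a$ times a product of factors $A_i$, one of which is
multiplied by $1+|\ell'|$. By induction, $A_j$ is bounded by a polynomial in $|\ell|$,
uniformly in $s$. For $t>0$ and $J\in\mathbb N$ we can thus define
\[
X(s):=\sum_{j\le J}\int A_j\,e^{-|\ell|(t+\tanh s)}\,d\nu^{\otimes j},\qquad
X_1(s):=\sum_{j\le J}\int|\ell|A_j\,e^{-|\ell|(t+\tanh s)}\,d\nu^{\otimes j}.
\]
The exponential factorizes over the blocks, and $(\tanh s)'=1/a$. So, as long as $X<1$,
\[
X'\le-\frac{X_1}a+\frac{C_1}a\,\frac{X(X+X_1)}{1-X},
\]
where $C_1\ge1$ depends only on $n$. While $X\le1/(2C_1)$, this gives $X'\le2C_1X^2/a$. Now
$X(0)=f(t)\le\eps_0$ and $\int_0^\infty ds/a=1$. With $\eps_0:=1/(8C_1)$ we conclude that
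$X\le2f(t)$ for all $s$ and $J$. Consequently
\[
\sum_{j\ge1}\int A_j\,e^{-|\ell|t}\,d\nu^{\otimes j}\le2f(t-1)\le\tfrac14,
\qquad s\ge0,\ t>1 .
\]

Powers of $|\ell|$ are absorbed by decreasing $t$ slightly. Hence for $t\ge\frac32$ the series
for $\psi$, for $\psi_s$, for their time derivatives and for the right side of (\ref{side})
converge absolutely and boundedly. Summing (\ref{ode}) shows that $\psi$ is a classical radial
solution of (\ref{side}). It satisfies $\psi(0,t)=f(t)$ and $|\psi|\le2f(t-1)$. The datum
$v_0:=(r^2+1+\psi(\cdot,2))^{-\mu/2}$ is regular, and by uniqueness its solution corresponds to
$\psi(\cdot,t+2)$. The last assertion follows on taking $f(t)=\eps_0(1+t)^{-\gamma/2}$ or
$f(t)=\eps_0e^{-\gamma t}$.
\end{proof}

\end{document}
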